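\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Uniform Gaussian Approximation of Long Range Voter Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

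\begin{abstract}
We consider the stationary voter model on $\Z$ whose interactions have tail exponent $\alpha\in(0,1)$. Drogin proved that its partial sums converge to dynamical fractional Brownian motion in finite dimensional distributions, and asked whether the convergence is uniform in space and time. We show that it is, and we find the optimal exponent of the error. For sums of up to $n$ spins, followed over any polynomially long time, the best coupling with the Gaussian field of the same covariance has expected uniform error $n^{\theta+o(1)}$. Here $\theta=\alpha$ for biased spins and $\theta=\max\{0,(3\alpha-1)/2\}$ for unbiased spins. This last result needs neither symmetry nor regular variation of the interactions. The proof is a pathwise, multiscale form of Lindeberg swapping.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary and Background}
Place a spin $\pm1$ at every integer and fix a probability measure $\mu$ on $\Z$. At each tick of a discrete clock let every site $y$ copy the spin at $y-J$, with a fresh sample $J$ of $\mu$ for each site and each tick. This is the \emph{voter model} \cite{HL}. When $\mu$ has a tail of order $n^{-\alpha}$ with $\alpha\in(0,1)$, both spins survive in equilibrium. The sum of $n$ consecutive spins then fluctuates on the scale $n^{(1+\alpha)/2}$, over times of order $n^\alpha$.

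For short-range interactions in three or more dimensions, Gaussian limits of the equilibrium were found by Bramson and Griffeath \cite{BG} and Z\"ahle \cite{Z}, and Presutti and Spohn \cite{PS} obtained an Ornstein--Uhlenbeck limit for the dynamics. The long-range problem was raised by Hammond and Sheffield \cite{HS}, as a time dependent version of their urn model for fractional Brownian motion. For functional convergence of that urn see also Igelbrink and Wakolbinger \cite{IW}.

The closest work to ours is that of Drogin \cite{D}. For symmetric $\mu$ with a regularly varying tail, he proved that the finite dimensional distributions of the rescaled partial sums converge to those of a Gaussian field $W_\alpha(x,t)$, \emph{dynamical fractional Brownian motion} \cite[Theorem 1.3]{D}. He obtained uniform convergence in $x$ at one fixed time \cite[Theorem 1.6]{D}, and asked whether it holds in both variables \cite[Remark 1.8]{D}.

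We answer this question and determine how close to Gaussian the field is in the uniform norm. Theorem \ref{thm:main} gives the exact exponent of the optimal coupling error, for every $\alpha\in(0,1)$, every density of spins, and every $\mu$ with tail exponent $\alpha$. For unbiased spins the exponent has a transition at $\alpha=1/3$, below which the error is smaller than every power of $n$. Theorem \ref{thm:limit} deduces uniform convergence to $W_\alpha$, with the optimal exponent for power law interactions.

The model for such statements is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} on independent sums. It was extended to independent arrays by Rio \cite{R} and to short-range dependent sequences by Berkes, Liu and Wu \cite{BLW}. Strong approximations for dependent random fields appear in \cite{Ba,BS}, and in recent work of Bonnerjee and Karmakar \cite{BK}, who also use tensor products of Haar functions. Our field has non-summable correlations, and we construct the coupling directly, without using these results.

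\subsection{Statement of Results}

\begin{definition}
For $\alpha\in(0,1)$ let $\mathcal T_\alpha$ be the set of probability measures $\mu$ on $\Z$ with
\[
\mu(\{j:|j|>n\})=n^{-\alpha+o(1)}\qquad\text{as }n\to\infty .
\]
The class $\Gamma_\alpha\subset\mathcal T_\alpha$ of \cite{D} consists of the symmetric $\mu$ whose support generates $\Z$ and for which $\mu([n,\infty))=L(n)n^{-\alpha}$ with $L$ slowly varying.
\end{definition}

We build the stationary model as in \cite{D}. Let $(J_z)_{z\in\Z^2}$ be independent with law $\mu$, and join each $z=(y,s)$ to its parent $(y-J_z,s-1)$. Give the components of the resulting graph $\mathcal G_\mu$ independent spins, equal to $+1$ with probability $p\in(0,1)$ and to $-1$ otherwise. Let $X(z)$ be the spin at $z$, and put $m=2p-1$ and $\bar X=X-m$. The centered partial sums are defined on $\Z^2$ by
\[
S(0,t)=0,\qquad S(x,t)-S(x-1,t)=\bar X(x,t).
\]
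Let $G$ be the centered Gaussian field with the same covariance as $S$. We compare two random fields on a set $\Omega$ by the Wasserstein distance of the uniform norm,
\[
\dist_\Omega(Z,Z')=\inf\E\sup_{z\in\Omega}|Z(z)-Z'(z)|,
\]
where the infimum is over all couplings.

\begin{theorem}\label{thm:main}
Let $p,\alpha\in(0,1)$, $\mu\in\mathcal T_\alpha$ and $K\ge1$, and put $\Omega_n=\{(x,t)\in\Z^2:|x|\le n,\ |t|\le n^K\}$. Then
\[
\dist_{\Omega_n}(S,G)=n^{\theta+o(1)},\qquad\text{where}\quad
\theta=\begin{cases}\alpha& p\ne1/2,\\ \max\{0,\frac{3\alpha-1}2\}& p=1/2.\end{cases}
\]
The lower bound holds already with $\Omega_n$ replaced by the single point $(n,0)$. For each $\eps>0$ there are couplings under which $\max_{\Omega_n}|S-G|$ is $O(n^{\theta+\eps})$ in every $L^q$, $q<\infty$.
\end{theorem}

\begin{definition}
Put $c_\alpha=\cos(\alpha\pi/2)\Gamma(1-\alpha)$ and $V_\alpha=\int_\R|e^{iu}-1|^2|u|^{-2-\alpha}du$. Let $W_\alpha$ be the continuous centered Gaussian field on $\R^2$ with
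\begin{equation}\label{eq:W}
\E\, W_\alpha(x,t)W_\alpha(x',t')=\frac1{V_\alpha}\int_\R\frac{(e^{iux}-1)(e^{-iux'}-1)}{|u|^{2+\alpha}}\,e^{-c_\alpha|t-t'||u|^\alpha}\,du .
\end{equation}
\end{definition}

Expanding the numerator in cosines shows that this is the field of \cite[Definition 1.5]{D}. For $\mu\in\Gamma_\alpha$ write $\hat\mu(k)=\sum_j\mu(j)e^{ijk}$ and set
\begin{equation}\label{eq:norm}
v=\frac{1-m^2}{\sum_{r\ge0}\|\mu^{*r}\|_2^2},\qquad T_n=\frac{c_\alpha}{1-\hat\mu(1/n)},\qquad \sigma_n^2=\frac{vV_\alpha}{4\pi c_\alpha}\,nT_n .
\end{equation}
The sequences $T_n$ and $\sigma_n^2$ are asymptotic to constant multiples of $n^\alpha/L(n)$ and $n^{1+\alpha}/L(n)$, the scales used in \cite{D}. Define $S_n(x,t)=\sigma_n^{-1}S(\lfloor xn\rfloor,\lfloor tT_n\rfloor)$.

\begin{theorem}\label{thm:limit}
Let $p,\alpha\in(0,1)$, $\mu\in\Gamma_\alpha$, and $\Omega=[-A,A]^2$ with $A\ge1$. Then
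\[
\dist_\Omega(S_n,W_\alpha)\to0 .
\]
If moreover
\begin{equation}\label{eq:power}
1-\hat\mu(k)=c_0|k|^\alpha+O(|k|^{3\alpha/2})\qquad\text{as }k\to0
\end{equation}
for some $c_0>0$, then
\[
\dist_\Omega(S_n,W_\alpha)=n^{-\rho+o(1)},\qquad\text{where}\quad
\rho=\begin{cases}\min\{\frac\alpha2,\frac{1-\alpha}2\}&p\ne1/2,\\[2pt] \min\{\frac\alpha2,1-\alpha\}&p=1/2.\end{cases}
\]
\end{theorem}

\begin{remark}
Condition \eqref{eq:power} holds, with error $O(k^2)$, when $\mu(j)$ is proportional to $|j|^{-1-\alpha}$ for $j\neq0$. It is used only to compare the two Gaussian fields $G$ and $W_\alpha$.
\end{remark}

\subsection{Discussion of the Exponents}
Heuristically, $S(n,0)$ resembles a sum of $n^{1-\alpha}$ independent terms of size $n^\alpha$, one for each large component of $\mathcal G_\mu$. The skewness of such a sum moves its quantiles by $n^\alpha$. When $p=1/2$ there is no skewness, and the kurtosis moves them by $n^{(3\alpha-1)/2}$. For $\alpha<1/3$ this is less than the lattice spacing. Theorem \ref{thm:main} says that, up to a factor $n^{o(1)}$, coupling the whole space-time field costs no more than coupling this one variable. The further exponent $\alpha/2$ in Theorem \ref{thm:limit} appears because $S_n$ is constant on time intervals of length $1/T_n$.

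We do not determine the factors $n^{o(1)}$. Our couplings depend on $n$, and our lower bounds concern the expected error.

\subsection{A Brief Proof Sketch}
The spins solve a linear equation $\bar X(\cdot,s)=\mu*\bar X(\cdot,s-1)+\xi(\cdot,s)$, in which $\xi$ is a bounded field of martingale differences. A martingale decomposition was used for the urn in \cite{HS}. The heat kernel bounds of Section \ref{sec:heat} reduce the upper bound to coupling the sums of $\xi$ over rectangles with those of a Gaussian white noise.

The cost of this coupling is governed by the fluctuations of the conditional variance of $\xi$. In Section \ref{sec:noise} we compute these from the identity $X^2=1$. They have a part linear in $\xi$, which carries the factor $m$, and a quadratic part. The two parts give the two formulas for $\theta$.

In Section \ref{sec:swap} we replace the martingale differences by Gaussians one at a time, starting with the last. The later variables are then already Gaussian and independent of the past, so they can absorb the error of the swap. This smoothing idea is familiar from Bolthausen \cite{Bo}, and was used for Wasserstein bounds by Zhai \cite{Zh}. We spread the error over Haar functions of all shapes by means of F\"ollmer's drift \cite{F}; related embeddings were applied to central limit theorems in \cite{EMZ}. Summing the errors gives an estimate that improves itself under iteration.

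Section \ref{sec:upper} completes the upper bound. Section \ref{sec:lower} proves the lower bound from the third and fourth cumulants, and Section \ref{sec:limit} proves Theorem \ref{thm:limit}.

\subsection{Notation}
The constants $C,c>0$ may depend on $\mu$, $p$ and any fixed parameters such as $\eps$, $q$, $K$ and $A$. We write $\|\cdot\|_u$ and $\ip\cdot\cdot$ for $\ell^u$ norms and the $\ell^2$ pairing, and $\|\cdot\|_{L^q}$ for norms of random variables. Also $\check f(z)=f(-z)$ and $\nabla f(y)=f(y+1)-f(y)$. The variable $J$ has law $\mu$, and $Y,Y'$ are independent random walks from $0$ with steps of law $\mu$. The law of $Y_r$ is $\mu_r=\mu^{*r}$.

For a random variable $Z$ and a number $a\geq 0$, both depending on $n$, we write
\[
Z\prec a\quad\text{if}\quad\|Z\|_{L^q}\le C_{\eps,q}\,n^\eps a\ \text{ for all }\eps>0\text{ and }2\le q<\infty .
\]
The constants must be uniform in any sites, rectangles or deterministic weights on which $Z$ depends. Such bounds can be summed by Minkowski's inequality, and two of them can be multiplied by H\"older's inequality. The notation is adapted from stochastic domination in random matrix theory.

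\section{Heat Kernel Estimates}\label{sec:heat}

Until Section \ref{sec:limit} we assume only that $\mu\in\mathcal T_\alpha$. The function $\min(1,|x|/\ell)$ is subadditive, so integrating the tail of $\mu$ gives
\begin{equation}\label{eq:tail}
\P(|Y_r|>\ell)\le r\,\E\min(1,|J|/\ell)=r\,\ell^{-\alpha+o(1)}\qquad\text{as }\ell\to\infty .
\end{equation}
Let $d$ be the largest integer such that $\mu$ is supported in a progression $a+d\Z$. We call $\mu$ \emph{aperiodic} if $d=1$. In all cases the law $\mu'$ of $(J-a)/d$ is an aperiodic member of $\mathcal T_\alpha$. The first bound below extends \cite[Lemma 4.1]{D}.

\begin{lemma}\label{lem:heat}
For each $\eps>0$ and all $r\geq0$ we have $\|\mu_r\|_\infty\le C(r+1)^{-1/\alpha+\eps}$. If $\mu$ is aperiodic, then also
\[
\|\nabla\mu_r\|_1\le C(r+1)^{-1/\alpha+\eps},\qquad\|\mu_{r+1}-\mu_r\|_1\le C(r+1)^{-1+\eps}.
\]
\end{lemma}

\begin{proof}
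Since $\|\mu_r\|_\infty=\|\mu'_r\|_\infty\le\|\nabla\mu'_r\|_1$, we may assume that $\mu$ is aperiodic. We may also take $\eps$ small and $r$ large.

Let $J'$ be an independent copy of $J$ and let $j_0$ be an atom of $\mu$. For small $k\neq0$ the event that $J'=j_0$ and $|k|^{\eps-1}<|J-j_0|\le|k|^{-1}$ has probability at least $c|k|^\alpha$. On this event $1-\cos k(J-J')\ge c|k|^{2\eps}$. Now $1-|\hat\mu(k)|^2=\E[1-\cos k(J-J')]$, and aperiodicity gives $|\hat\mu(k)|<1$ for $0<|k|\le\pi$. Hence
\[
|\hat\mu(k)|\le1-c|k|^{\alpha+2\eps}\qquad\text{for }|k|\le\pi .
\]

Put $\ell=r^{1/\alpha+\eps}$, so that $\E\min(1,|J|/\ell)\le1/r$. Let $\nu$ be the law of $J$ given $|J|\le\ell$, and let $\tilde\nu=\nu^{*\lceil r/2\rceil}$. Outside an event of probability $Ce^{-cr}$, at least half of the first $r$ steps have size at most $\ell$. Conditioning on which steps these are gives
\[
\|\nabla\mu_r\|_1\le\|\nabla\tilde\nu\|_1+Ce^{-cr}.
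\]
Since $|\hat\nu|\le|\hat\mu|+2/r$, Plancherel's theorem yields
\[
\|\nabla\tilde\nu\|_2^2\le C\int_\R k^2e^{-cr|k|^{\alpha+2\eps}}dk\le Cr^{-3/(\alpha+2\eps)} .
\]
Further, $\sum_j\nu(j)e^{|j|/\ell}\le1+C/r$, so $\tilde\nu$ gives mass at most $Ce^{-r^\eps}$ to $\{|y|\geq\ell r^\eps\}$. By the Cauchy--Schwarz inequality,
\[
\|\nabla\tilde\nu\|_1\le C(\ell r^\eps)^{1/2}r^{-3/(2\alpha+4\eps)}+Ce^{-r^\eps}\le Cr^{-1/\alpha+O(\eps)}.
\]
As $\eps$ is arbitrary, this proves the gradient bound. The last bound follows from it and from the equality in \eqref{eq:tail}, because $\|\mu_{r+1}-\mu_r\|_1\le\E\min(2,|J|\,\|\nabla\mu_r\|_1)$.
\end{proof}

Define $g(y,s)=\mu_s(y)$ for $s\ge0$ and $g(y,s)=0$ for $s<0$. Since $\|\mu_s\|_u^u\le\|\mu_s\|_\infty^{u-1}$,
\begin{equation}\label{eq:g}
g\in\ell^u(\Z^2)\qquad\text{for every }u>1+\alpha .
\end{equation}
In particular $g\in\ell^2$, and $v=(1-m^2)/\|g\|_2^2$ is positive. This is the constant $v$ of \eqref{eq:norm}.

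\section{Estimates on the Driving Noise}\label{sec:noise}

Order $\Z^2$ first by time and then by position, and let $\F_{z-}$ be generated by the spins at the sites before $z$. Two sites lie in one component of $\mathcal G_\mu$ exactly when their ancestral lines merge. The spins before time $s$ are therefore independent of the jumps $(J_{(y,s)})_{y\in\Z}$. Given those spins, the variables $X(y,s)$, $y\in\Z$, are independent, with means
\[
h(y,s)=\sum_j\mu(j)X(y-j,s-1).
\]
Thus $\xi=X-h$ is a stationary field with $|\xi|\le2$ and $\E[\xi(z)\mid\F_{z-}]=0$.

We use Burkholder's inequality in the following form: for martingale differences $Z_i$ and $q\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\sum_iZ_i\Big\|_{L^q}^2\le C_q\sum_i\|Z_i\|_{L^q}^2 .
\end{equation}
It shows that $\ip F\xi$ converges in every $L^q$ for deterministic $F\in\ell^2(\Z^2)$, and that
\begin{equation}\label{eq:linear}
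\|\ip F\xi\|_{L^q}\le C_q\|F\|_2 .
\end{equation}

Let $\Phi(x)$ be the probability that $(0,0)$ and $(x,0)$ lie in one component. This is the probability that the walks $x+Y$ and $Y'$ ever meet. We have $\Cov(X(0,s),X(x,s))=(1-m^2)\Phi(x)$, and
\begin{equation}\label{eq:decay}
\sup_x\E\,\Phi(x+Y_R-Y'_R)\le\sum_{r\ge R}\|\mu_r\|_\infty\to0\qquad\text{as }R\to\infty .
\end{equation}

\begin{lemma}\label{lem:rep}
We have $\bar X=g*\xi$, $\E\xi(z)^2=v$, and $\Var S(n,0)=n^{1+\alpha+o(1)}$.
\end{lemma}

\begin{proof}
Iterating the definition of $\xi$ gives $\bar X(\cdot,t)=\sum_{r<R}\mu_r*\xi(\cdot,t-r)+\mu_R*\bar X(\cdot,t-R)$. At each site the last term tends to $0$ in $L^2$, by \eqref{eq:decay}. This proves the first claim, and taking variances proves the second.

It follows that $\Var S(n,0)=v\sum_{r\geq0}\|f_r\|_2^2$ with $f_r=\check\mu_r*1_{[1,n]}$. The upper bound comes from $\|f_r\|_2^2\le\min(n,n^2\|\mu_r\|_\infty)$ and Lemma \ref{lem:heat}. For the lower bound, \eqref{eq:tail} shows that $f_r\ge1/2$ on $[n/4,3n/4]$ for all $r\le n^{\alpha-\eps}$, once $n$ is large.
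\end{proof}

The exponent $\theta$ enters through the field
\[
\chi(z)=\E[\xi(z)^2\mid\F_{z-}]-v=1-h(z)^2-v .
\]

\begin{lemma}\label{lem:chi}
Let $\theta/(1+\alpha)<\gamma<1/2$ and $1/\beta=1/2+\gamma$. For all $q\ge2$ and all finitely supported $w:\Z^2\to\R$,
\[
\|\ip w\chi\|_{L^q}\le C_q\|w\|_\beta .
\]
\end{lemma}

\begin{proof}
Call a bounded random field \emph{good} if it satisfies this estimate. Linear combinations of good fields are good, and so are their convolutions with deterministic $\ell^1$ kernels. The field $\xi^2-v-\chi$ consists of bounded martingale differences, so it is good by \eqref{eq:burk} and $\|w\|_2\le\|w\|_\beta$. It remains to treat $\xi^2-v$.

Let $g^2$ be the pointwise square of $g$, and define the bounded field $Q=\bar X^2-g^2*\xi^2$. The identity $X^2=1$ reads $\bar X^2=1-m^2-2m\bar X$. Since $v\|g\|_2^2=1-m^2$, we get
\[
g^2*(\xi^2-v)=-2m\bar X-Q .
\]
For $s\geq0$ we have $g(y,s)^2=\P(Y_s=Y_s'=y)$. Let $g_*(y,s)$ be the probability that the first meeting of $Y$ and $Y'$ after time $0$ occurs at time $s$ and place $y$. The Markov property gives the renewal equation
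\begin{equation}\label{eq:renewal}
g^2=\delta_0+g_**g^2,\qquad\text{and so}\qquad 1-\|g_*\|_1=\|g\|_2^{-2}>0 .
\end{equation}
Therefore $\xi^2-v=-(\delta_0-g_*)*(2m\bar X+Q)$, and it suffices to show that $m\bar X$ and $Q$ are good.

If $m\ne0$, then $\gamma>\alpha/(1+\alpha)$. By \eqref{eq:linear} and Young's inequality,
\[
\|\ip w{\bar X}\|_{L^q}\le C\|\check g*w\|_2\le C\|g\|_u\|w\|_\beta,\qquad 1/u=1-\gamma .
\]
Here $u>1+\alpha$, so $\bar X$ is good by \eqref{eq:g}.

For $Q$, put $a(z',z'')=\sum_zw(z)g(z-z')g(z-z'')$. Expanding the square in $\bar X^2$ gives
\[
\ip wQ=2\sum_{z'}\xi(z')\sum_{z''<z'}a(z',z'')\xi(z''),
\]
as an $L^q$ limit of sums with $z',z''$ in a growing finite box. Apply \eqref{eq:burk} to both sums, and then Young's inequality twice. With $1/\beta'=1/2-\gamma$ and $2/u=3/2-\gamma$ we obtain
\[
\|\ip wQ\|_{L^q}^2\le C\sum_{z',z''}a(z',z'')^2=C\ip w{(g*\check g)^2*w}\le C\|w\|_\beta^2\|g*\check g\|_{\beta'}^2\le C\|w\|_\beta^2\|g\|_u^4 .
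\]
The condition $u>1+\alpha$ is equivalent to $(1+\alpha)\gamma>(3\alpha-1)/2$. This holds because $\theta\ge(3\alpha-1)/2$ for every $p$. So $Q$ is good.
\end{proof}

\section{A Coupling via Lindeberg Swapping}\label{sec:swap}

This section makes no use of the voter model. Fix $\gamma\in(0,1/2)$ and $\delta,C_0>0$, and let $1/\beta=1/2+\gamma$. Let $N=N(n)$ be a power of two with $2\le N\le n^C$. List the sites of $\Lambda=\{1,\dots,N\}^2$ as $z_1<\dots<z_{N^2}$, in the order of Section \ref{sec:noise}.

\begin{proposition}\label{prop:swap}
For each $n$ let $(\F_i)_{0\le i\le N^2}$ be a filtration and let $\eta(z_i)$ be $\F_i$-measurable, with
\[
\E[e^{\lambda\eta(z_i)}\mid\F_{i-1}]\le e^{C_0\lambda^2}\qquad\text{for all }\lambda\in\R .
\]
Put $\tilde\chi(z_i)=\E[\eta(z_i)^2\mid\F_{i-1}]-1$, and assume that for deterministic $w:\Lambda\to\R$
\begin{equation}\label{eq:hyp}
\ip w{\tilde\chi}\prec n^{-\delta}\|w\|_\beta .
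\end{equation}
Then, on an extension of the probability space, there are independent standard Gaussians $(\tilde\zeta(z))_{z\in\Lambda}$ such that
\[
\ip{1_R}{\eta-\tilde\zeta}\prec|R|^\gamma\qquad\text{for all rectangles }R\subset\Lambda .
\]
\end{proposition}

The exponential bound forces $\E[\eta(z_i)\mid\F_{i-1}]=0$ and $|\tilde\chi|\le C$.

\subsection{A Single Swap}
The process $b$ in the next lemma is F\"ollmer's drift. What we need is its expansion at small times.

\begin{lemma}\label{lem:drift}
Let $\F$ be a $\sigma$-field and $\eta$ a random variable with $\E[e^{\lambda\eta}\mid\F]\le e^{C_0\lambda^2}$ for all $\lambda\in\R$. Put $\tilde\chi=\E[\eta^2\mid\F]-1$. Let $U(u)=u\eta+B^\circ(u)$, where $B^\circ$ is a standard Brownian bridge on $[0,1]$ independent of $(\F,\eta)$. There is an $\F\vee\sigma(U)$-measurable process $b$ such that $B(u)=U(u)-\int_0^ub$ is a standard Brownian motion independent of $\F$, and
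\[
\|b(u)-\tilde\chi U(u)\|_{L^q}\le C\,u(1-u)^{-1/2}\qquad\text{for }0<u<1 .
\]
The constant depends only on $q$ and $C_0$.
\end{lemma}

\begin{proof}
Let $\mathcal U_u=\F\vee\sigma(U(u'):u'\le u)$ and
\[
b(u)=\frac{\E[\eta\mid\mathcal U_u]-U(u)}{1-u}.
\]
Since $\eta-U(u)=(1-u)\eta-B^\circ(u)$, we have $\|b(u)\|_{L^q}\le C(1-u)^{-1/2}$. So $b$ is integrable, and the stated estimate holds when $u$ is bounded away from $0$.

By the stochastic differential equation of the Brownian bridge, $U(u)-\int_0^u\frac{\eta-U(u')}{1-u'}du'$ is a Brownian motion for the filtration $\mathcal U_u\vee\sigma(\eta)$. Taking conditional expectations shows that $B$ is a $(\mathcal U_u)$-martingale. It is continuous and has quadratic variation $u$. By L\'evy's characterization it is a Brownian motion independent of $\mathcal U_0=\F$.

Now let $u\le1/2$, write $U=U(u)$, and let $\nu$ be the conditional law of $\eta$ given $\F$. Bayes' formula gives
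\[
\E[\eta\mid\mathcal U_u]=\frac{\int xe^{\ell(x)}\nu(dx)}{\int e^{\ell(x)}\nu(dx)},\qquad\ell(x)=\frac{xU-ux^2/2}{1-u}.
\]
We have $|e^{\ell(x)}-1-\ell(x)|\le\ell(x)^2e^{2|xU|}$, and $\nu$ is centered and sub-Gaussian with variance $1+\tilde\chi$. Put $\mathcal R=(u+U^2)e^{CU^2}$. Then the numerator is $(1+\tilde\chi)U+O(\mathcal R)$ and the denominator is $1+O(\mathcal R)$. By Jensen's inequality the denominator is also at least $e^{-Cu}$. After enlarging the constant in $\mathcal R$ we obtain
\[
b(u)=\tilde\chi U+O(\mathcal R).
\]
Finally $\E e^{\lambda U}\le e^{Cu\lambda^2}$ for all $\lambda$, so $\|\mathcal R\|_{L^q}\le Cu$ when $u$ is small enough in terms of $q$ and $C_0$.
\end{proof}

\subsection{Construction of the Coupling}
Write $N=2^{a_*}$ and let $\phi_a$ be the uniform probability vector on $\{0,\dots,2^a-1\}$. Put $\Delta_a=\phi_a-\phi_{a+1}$ for $0\le a<a_*$, and $\Delta_{a_*}=\phi_{a_*}$. These Haar functions are orthogonal and sum to $\delta_0$. List the products $\Delta_a\otimes\Delta_{a'}$ as $D_1,\dots,D_{j_*}$ so that $\tau_j=\|D_j\|_2^2$ is nondecreasing. They have the following properties.
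\begin{itemize}
\item The $D_j$ are orthogonal, are supported in $[0,N)^2$, and sum to $\delta_0$. Hence $D_j(0)=\tau_j$ and $\sum_j\tau_j=1$.
\item Each $D_j$ is supported on a rectangle of area $1/\tau_j$. That rectangle splits into at most four rectangles, on each of which $D_j$ equals $\tau_j$ or $-\tau_j$.
\item We have $j_*=(a_*+1)^2\prec1$ and $\tau_{j_*}=1/4$.
\end{itemize}
Set $u_0=0$, $u_j=\tau_1+\dots+\tau_j$ and $\psi_j=D_1+\dots+D_{j-1}+\frac12D_j$. Then
\begin{equation}\label{eq:psi}
u_j\prec\tau_j,\qquad\|\psi_j\|_\beta\prec\tau_j^{1/2-\gamma}.
\end{equation}
A superscript $z$ denotes translation, as in $D_j^z=D_j(\cdot-z)$.

Let $\Lambda'=\{1,\dots,2N\}^2$. We construct fields $H^i$ on $\Lambda'$, for $i=N^2,\dots,0$, with the property
\begin{itemize}
\item[$(\mathrm P_i)$] $H^i(z_l)=\eta(z_l)$ for $l\le i$, and the other coordinates of $H^i$ form a standard Gaussian vector independent of $\F_i$.
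\end{itemize}
To start, let $H=H^{N^2}$ equal $\eta$ on $\Lambda$ and consist of fresh standard Gaussians elsewhere. For all $i,j$ let $\omega_{ij}$ be a Brownian bridge on $[u_{j-1},u_j]$ that vanishes at both ends. We take these bridges independent of each other and of $(H,\F_{N^2})$. The field $H^i$ will use only the bridges $\omega_{lj}$ with $l>i$.

Suppose that $H^i$ has been built, and let $z=z_i$. Each $D_j^z$ is supported in $\Lambda'\setminus\{z_1,\dots,z_{i-1}\}$. Restrict $H^i$ to this set and let $H^\perp$ be its component orthogonal to all the $D_j^z$. Define a process $U$ on $[0,1]$ by
\[
U(u_j)=\ip{D_1^z+\dots+D_j^z}{H^i},
\]
and on $[u_{j-1},u_j]$ by linear interpolation plus $\omega_{ij}$. Note that $U(0)=0$ and $U(1)=\eta(z)$.

We claim that $B^\circ(u)=U(u)-u\eta(z)$ is a standard Brownian bridge, that $H^\perp$ is a standard Gaussian vector in its subspace, and that $B^\circ$, $H^\perp$ and $\F_i$ are independent. Indeed, adding $c$ to the coordinate $H^i(z)$ adds $cu$ to $U(u)$ and leaves $H^\perp$ unchanged. So $(B^\circ,H^\perp)$ is a function of the Gaussian coordinates of $H^i$ and the bridges $\omega_{ij}$, and is independent of $\F_i$. To find its law we may replace $H^i(z)$ by an independent standard Gaussian. Then $U$ becomes a Brownian motion independent of $H^\perp$, and the claim follows.

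Take $b$ and $B$ from Lemma \ref{lem:drift}, applied to $\eta(z)$ and $\F_{i-1}$. Define
\begin{equation}\label{eq:update}
H^{i-1}=H^i-\sum_jb_{ij}D_j^z,\qquad b_{ij}=\frac1{\tau_j}\int_{u_{j-1}}^{u_j}b(u)\,du .
\end{equation}
This changes neither $H^\perp$ nor the coordinates at $z_1,\dots,z_{i-1}$, and it gives
\[
\ip{D_j^z}{H^{i-1}}=B(u_j)-B(u_{j-1}).
\]
Since $B$, $H^\perp$ and $\F_{i-1}$ are independent, $(\mathrm P_{i-1})$ holds. At the end we let $\tilde\zeta$ be the restriction of $H^0$ to $\Lambda$.

Let $\bar\omega_{ij}$ be the average of $\omega_{ij}$ over its interval, a centered Gaussian of variance $\tau_j/12$. The average of $U$ over $[u_{j-1},u_j]$ is $\ip{\psi_j^z}{H^i}+\bar\omega_{ij}$. The average of $u(1-u)^{-1/2}$ over the same interval is at most $Cu_j$, because $\tau_{j_*}=1/4$. Lemma \ref{lem:drift} and \eqref{eq:psi} therefore give
\begin{equation}\label{eq:expand}
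b_{ij}=\tilde\chi(z_i)\big(\ip{\psi_j^{z_i}}{H^i}+\bar\omega_{ij}\big)+r_{ij},\qquad r_{ij}\prec\tau_j .
\end{equation}

\subsection{Summing the Errors}

\begin{proof}[Proof of Proposition \ref{prop:swap}]
For a deterministic $\Theta=\Theta(n)$ consider the statement
\begin{equation}\label{eq:boot}
\ip{1_R}{H-H^i}\prec\Theta|R|^\gamma\qquad\text{for all $i$ and all rectangles }R\subset\Lambda' .
\end{equation}
It holds with $\Theta=N^2$, since by $(\mathrm P_i)$ all coordinates are bounded in every $L^q$. We show that if it holds for $\Theta$, then it holds for $1+n^{-\delta}\Theta$. Since $N\le n^C$, a bounded number of iterations then gives \eqref{eq:boot} with $\Theta=1$. The case $i=0$ is the proposition.

Assume \eqref{eq:boot}, and fix $i$ and $R$. Put $w_j(z_l)=\ip{1_R}{D_j^{z_l}}$ for $l>i$, and $w_j=0$ at all other sites. By \eqref{eq:update},
\[
\ip{1_R}{H-H^i}=\sum_j\sum_lw_j(z_l)\,b_{lj}.
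\]
As $j_*\prec1$, it suffices to bound the inner sum uniformly in $j$.

For an interval $I$ of at most $2N$ sites, the function $y\mapsto\ip{1_I}{\Delta_a(\cdot-y)}$ is bounded by $1$ and has $\ell^1$ norm at most $|I|$. Its $\ell^1$ norm is also at most $2|\supp\Delta_a|$. For $a=a_*$ this is because $|I|\le2N$. For $a<a_*$ it is because the function vanishes unless the translated support crosses an end of $I$. Taking products gives $\|w_j\|_2^2\le\|w_j\|_1\le4\min(|R|,1/\tau_j)$, and so
\begin{equation}\label{eq:w}
\|w_j\|_1\,\tau_j^{1-\gamma}\le4|R|^\gamma,\qquad\|w_j\|_2\,\tau_j^{1/2-\gamma}\le2|R|^\gamma .
\end{equation}

By \eqref{eq:expand} we have $\sum_lw_j(z_l)b_{lj}=E_1+E_2+E_3$, where
\begin{align*}
E_1&=\sum_lw_j(z_l)\big(\tilde\chi(z_l)\bar\omega_{lj}+r_{lj}\big),\\
E_2&=\sum_lw_j(z_l)\tilde\chi(z_l)\ip{\psi_j^{z_l}}H,\\
E_3&=\sum_lw_j(z_l)\tilde\chi(z_l)\ip{\psi_j^{z_l}}{H^l-H}.
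\end{align*}
The $\bar\omega_{lj}$ are independent of each other and of the bounded field $\tilde\chi$. Hence, by \eqref{eq:w},
\[
E_1\prec\|w_j\|_2\tau_j^{1/2}+\|w_j\|_1\tau_j\prec|R|^\gamma .
\]

Next write $E_2=\sum_{z'\in\Lambda'}c(z')H(z')$ with $c(z')=\sum_zw_j(z)\psi_j(z'-z)\tilde\chi(z)$. Only sites $z\le z'$ contribute, so $c(z_l)$ is $\F_{l-1}$-measurable. If the sites of $\Lambda'\setminus\Lambda$ are listed last, the terms $c(z')H(z')$ are therefore martingale differences. By \eqref{eq:burk}, \eqref{eq:hyp} and Young's inequality, followed by \eqref{eq:psi} and \eqref{eq:w},
\[
E_2\prec\big\||w_j|^\beta*|\psi_j|^\beta\big\|_{2/\beta}^{1/\beta}\le\|w_j\|_2\|\psi_j\|_\beta\prec|R|^\gamma .
\]

Finally, \eqref{eq:boot} gives $\ip{D_{j'}^{z_l}}{H^l-H}\prec\Theta\tau_{j'}^{1-\gamma}$ for each $j'$. Summing over $j'\le j$ gives $\ip{\psi_j^{z_l}}{H^l-H}\prec\Theta\tau_j^{1-\gamma}$. By \eqref{eq:hyp} we also have $\tilde\chi(z_l)\prec n^{-\delta}$. Thus
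\[
E_3\prec n^{-\delta}\Theta\,\|w_j\|_1\tau_j^{1-\gamma}\prec n^{-\delta}\Theta|R|^\gamma .
\]
The three bounds give \eqref{eq:boot} with $1+n^{-\delta}\Theta$ in place of $\Theta$.
\end{proof}

\section{The Upper Bound in Theorem \ref{thm:main}}\label{sec:upper}

Fix $\gamma\in(\theta/(1+\alpha),1/2)$ and $\eps_0>0$, and put $M=\lceil n^{\eps_0}\rceil$. The range of $\gamma$ is not empty, because $\alpha<1$.

\begin{proposition}\label{prop:upper}
For each $K\ge1$ there are couplings of $\bar X$ with a centered Gaussian field $\Xi$ of the same covariance such that
\[
\sum_{x\in I}(\bar X-\Xi)(x,t)\prec Mn^{(1+\alpha)\gamma}
\]
for all $|t|\le n^K$ and all intervals $I\subset[-n^K,n^K]$ with $|I|\le n$.
\end{proposition}

The partial sums of $\Xi$ have the law of $G$. Taking a maximum over $\Omega_n$ costs a factor at most $|\Omega_n|^{1/q}$ in $L^q$, and $q$ is arbitrary. So the proposition gives $\max_{\Omega_n}|S-G|\prec Mn^{(1+\alpha)\gamma}$. Choosing $\eps_0$ small and $\gamma$ close to $\theta/(1+\alpha)$ proves the upper bounds in Theorem \ref{thm:main}.

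\begin{proof}
\textbf{Step 1:} We reduce to aperiodic $\mu$. With $a,d,\mu'$ as in Section \ref{sec:heat}, the residue of $y-as$ modulo $d$ is constant on each component of $\mathcal G_\mu$. The fields $(y,s)\mapsto X(c+as+dy,s)$, for $0\le c<d$, are thus independent copies of the model with interactions $\mu'$. An interval sum of $\bar X$ splits into one interval sum from each copy. For large $n$ these intervals lie in $[-n^{K+1},n^{K+1}]$. We may couple the copies independently, so from now on $\mu$ is aperiodic.

\textbf{Step 2:} We couple the noise. Let $r_0=\lceil n^{K_1}\rceil$ and let $N$ be the power of two in $[n^{K_2},2n^{K_2})$. The constants $K_2>K_1>K$ are chosen in Step 3. For $-N/2<i,s\le N/2$ consider the block $(iM-M,iM]\times\{s\}$, and let $\eta(i,s)$ be $(vM)^{-1/2}$ times the sum of $\xi$ over it. List the blocks in order. Let $\F_{l-1}$ be generated by the spins at all sites of $\Z^2$ before the $l$-th block, and let $\F_{N^2}=\sigma(X)$.

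Given $\F_{l-1}$, the values of $\xi$ in the $l$-th block are independent and centered, and each lies in an interval of length $2$. Hoeffding's lemma gives the exponential bound of Proposition \ref{prop:swap} with $C_0=1/(2v)$. Moreover $\tilde\chi$ is the block average of $\chi/v$, so Lemma \ref{lem:chi} gives
\[
\ip w{\tilde\chi}\prec M^{1/\beta-1}\|w\|_\beta=M^{\gamma-1/2}\|w\|_\beta .
\]
This is \eqref{eq:hyp} with $\delta=\eps_0(1/2-\gamma)$.

Let $\tilde\zeta$ be the Gaussians of Proposition \ref{prop:swap}. By sampling from a conditional law, choose a field $\zeta$ of independent standard Gaussians on $\Z^2$ whose block sums are $M^{1/2}\tilde\zeta$. Put $\Xi=\sqrt v\,g*\zeta$ and $\mathcal E=\xi-\sqrt v\,\zeta$. By Lemma \ref{lem:rep}, $\Xi$ has the covariance of $\bar X$. For deterministic $F\in\ell^2(\Z^2)$, and for rectangles $R$ that are unions of blocks,
\begin{equation}\label{eq:two}
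\ip F{\mathcal E}\prec\|F\|_2,\qquad\ip{1_R}{\mathcal E}\prec M^{1/2}|R|^\gamma .
\end{equation}

\textbf{Step 3:} We truncate. With $f_r=\check\mu_r*1_I$ and $\mathcal E_s=\mathcal E(\cdot,s)$, the quantity to be bounded is $\sum_{r\ge0}\ip{f_r}{\mathcal E_{t-r}}$. Let $\Pi$ replace a function on $\Z$ by its average on each of the $N$ intervals $(iM-M,iM]$, and by zero elsewhere. Note that $0\le f_r\le1$, $\|f_r\|_1\le n$ and $\|\nabla f_r\|_2\le2\|\mu_r\|_2$. By Lemma \ref{lem:heat} and \eqref{eq:tail}, we can choose $K_1$ and then $K_2$ so large that, for large $n$,
\begin{align*}
\sum_{r>r_0}\|f_r\|_2^2&\le n^2\sum_{r>r_0}\|\mu_r\|_\infty\le C,\\
\sum_{r\le r_0}\|f_r-\Pi f_r\|_2^2&\le\sum_{r\le r_0}\Big(M^2\|\nabla f_r\|_2^2+n\,\P(|Y_r|>N/4)\Big)\le CM^2,
\end{align*}
and $[t-r_0,t]\subset(-N/2,N/2]$. By the first bound in \eqref{eq:two}, up to an error $\prec M$ we are left with
\begin{equation}\label{eq:parts}
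\sum_{r=0}^{r_0}\ip{\Pi f_r}{\mathcal E_{t-r}}=\sum_{r=0}^{r_0}\ip{\Pi\varphi_r}{\mathcal E_{t-r}+\dots+\mathcal E_t}.
\end{equation}
Here we summed by parts, with $\varphi_r=f_r-f_{r+1}$ for $r<r_0$ and $\varphi_{r_0}=f_{r_0}$.

\textbf{Step 4:} We decompose into rectangles. For $\varphi\in\ell^1(\Z)$ write
\[
\Pi\varphi=\int_0^\infty\big(1_{\{\Pi\varphi>\lambda\}}-1_{\{\Pi\varphi<-\lambda\}}\big)\,d\lambda,
\]
and split both level sets into maximal intervals. The total length of these intervals, integrated over $\lambda$, is $\|\Pi\varphi\|_1\le\|\varphi\|_1$. Their number, integrated over $\lambda$, is $\frac12\|\nabla\Pi\varphi\|_1\le\|\nabla\varphi\|_1$. The second bound in \eqref{eq:two} and H\"older's inequality now give, for $r\le r_0$,
\begin{equation}\label{eq:layer}
\ip{\Pi\varphi}{\mathcal E_{t-r}+\dots+\mathcal E_t}\prec M^{1/2}(r+1)^\gamma\|\varphi\|_1^\gamma\|\nabla\varphi\|_1^{1-\gamma}.
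\end{equation}

Put $a_r=1/(r+1)$ for $r<r_0$ and $a_{r_0}=1$. For $r<r_0$ and $r'=\lfloor r/2\rfloor$ we have $\varphi_r=(\check\mu_{r'}-\check\mu_{r'+1})*f_{r-r'}$. Also $\|\nabla f_s\|_1\le\min(2,n\|\nabla\mu_s\|_1)$ for every $s$. Since $r_0$ is polynomial in $n$, Lemma \ref{lem:heat} gives, for all $r\le r_0$,
\[
\|\varphi_r\|_1\prec a_rn,\qquad\|\nabla\varphi_r\|_1\prec a_r\min\big(1,n(r+1)^{-1/\alpha}\big).
\]
Insert these bounds in \eqref{eq:layer} and use $\sum_ra_r\prec1$. We find that \eqref{eq:parts} is
\[
\prec M^{1/2}\sup_{s\ge1}\,(ns)^\gamma\min(1,ns^{-1/\alpha})^{1-\gamma}=M^{1/2}n^{(1+\alpha)\gamma}.
\]
The supremum is attained at $s=n^\alpha$ because $\gamma<(1-\gamma)/\alpha$.
\end{proof}

\section{The Lower Bound via Cumulants}\label{sec:lower}

In this section $Z=S(n,0)$ and $I=\{1,\dots,n\}$.

\begin{lemma}\label{lem:third}
If $p\ne1/2$, then $|\E Z^3|\ge n^{1+2\alpha-o(1)}$.
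\end{lemma}

\begin{proof}
Let $n_1,n_2,\dots$ be the sizes of the intersections of the components of $\mathcal G_\mu$ with $I\times\{0\}$. Conditioning on the graph gives
\[
\E Z^2=(1-m^2)\,\E\sum_in_i^2,\qquad\E Z^3=-2m(1-m^2)\,\E\sum_in_i^3 .
\]
Since $\sum_in_i=n$, the Cauchy--Schwarz inequality gives $\E\sum_in_i^3\ge n^{-1}(\E\sum_in_i^2)^2$. Now apply Lemma \ref{lem:rep}.
\end{proof}

For the fourth cumulant, conditioning on the graph produces terms of opposite signs. We show instead that the connected four point function has a fixed sign. This is an analogue of Lebowitz's inequality for the Ising model \cite{L}.

\begin{lemma}\label{lem:fourth}
If $p=1/2$, then $3(\E Z^2)^2-\E Z^4\ge n^{1+3\alpha-o(1)}$.
\end{lemma}

\begin{proof}
For $\mathbf x\in\Z^4$ write $\Phi_{ij}=\Phi(x_i-x_j)$ and
\[
\kappa(\mathbf x)=\Phi_{12}\Phi_{34}+\Phi_{13}\Phi_{24}+\Phi_{14}\Phi_{23}-\E\prod_{i=1}^4X(x_i,0).
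\]
The quantity in the lemma is $\sum_{\mathbf x\in I^4}\kappa(\mathbf x)$. Let $\mathcal D\subset\Z^4$ be the set where two coordinates agree. If $x_1=x_2$, then $\kappa(\mathbf x)=2\Phi_{13}\Phi_{14}$. By symmetry, $\kappa\ge0$ on $\mathcal D$.

Let $\mathbf Y$ consist of four independent copies of $Y$. Distinct sites choose their parents independently, so stationarity gives $\kappa(\mathbf x)=\E\kappa(\mathbf x-\mathbf Y_1)$ for $\mathbf x\notin\mathcal D$. Given the graph, the product of the four spins has mean zero unless two of the sites share a component. Hence $|\kappa|\le C\sum_{i<j}\Phi_{ij}$, and $\E|\kappa(\mathbf x-\mathbf Y_R)|\to0$ by \eqref{eq:decay}. Let $\tau$ be the first time $r\geq0$ at which $\mathbf x-\mathbf Y_r\in\mathcal D$. Optional stopping gives
\[
\kappa(\mathbf x)=\E[\kappa(\mathbf x-\mathbf Y_\tau);\ \tau<\infty].
\]
Sum over $\mathbf x$ and reverse the order of the steps to obtain
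\begin{equation}\label{eq:reverse}
\sum_{\mathbf x\in I^4}\kappa(\mathbf x)=\sum_{s\ge0}\sum_{\mathbf y\in\mathcal D}\kappa(\mathbf y)\,\P\big(\mathbf y+\mathbf Y_r\notin\mathcal D\text{ for }1\le r\le s,\ \ \mathbf y+\mathbf Y_s\in I^4\big).
\end{equation}

All terms on the right are nonnegative. Fix $\eps\in(0,\alpha)$ and keep only those with $s\le T=n^{\alpha-\eps}$ and
\[
\mathbf y=(y,y,y+a,y+b),\qquad n/3\le y\le2n/3,\qquad|a|,|b|\le n/6 .
\]
For these, $\kappa(\mathbf y)=2\Phi(a)\Phi(b)$. By Lemma \ref{lem:rep},
\[
\Sigma:=\sum_{|a|\le n/6}\Phi(a)\ge\frac{\Var S(\lfloor n/6\rfloor,0)}{\lfloor n/6\rfloor}\ge n^{\alpha-o(1)}.
\]
Fix $s$ and $y$, and regard $a,b$ as independent samples from the probability vector $\Phi/\Sigma$ on $[-n/6,n/6]$. We bound the probability in \eqref{eq:reverse} under this additional randomness.

By \eqref{eq:renewal}, the first two walks never meet after time $0$ with probability $\|g\|_2^{-2}$. The third walk is independent of the others, and at each time its law has no atom larger than $1/\Sigma$. So it meets another walk at one of the times $1,\dots,s$ with probability at most $3T/\Sigma=o(1)$. The same holds for the fourth walk. By \eqref{eq:tail}, all four walks lie in $I$ at time $s$ with probability $1-o(1)$.

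The averaged probability is therefore at least $\|g\|_2^{-2}-o(1)$, uniformly in $s$ and $y$. Thus \eqref{eq:reverse} is at least $cnT\Sigma^2\ge n^{1+3\alpha-\eps-o(1)}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Take any coupling of $Z$ with $Z'=G(n,0)$. By \eqref{eq:linear} and Lemma \ref{lem:rep}, $|Z|+|Z'|\prec n^{(1+\alpha)/2}$. Split according to whether $|Z|+|Z'|$ exceeds $n^{(1+\alpha)/2+\eps}$. For $j=3,4$ this gives
\[
|\E Z^j-\E (Z')^j|\le j\,n^{(j-1)((1+\alpha)/2+\eps)}\,\E|Z-Z'|+o(1),
\]
uniformly over couplings. We have $\E(Z')^3=0$ and $\E(Z')^4=3(\E Z^2)^2$. If $p\ne1/2$, Lemma \ref{lem:third} yields $\E|Z-Z'|\ge n^{\alpha-o(1)}$. If $p=1/2$, Lemma \ref{lem:fourth} yields $\E|Z-Z'|\ge n^{(3\alpha-1)/2-o(1)}$. In that case we also have $\E|Z-Z'|\ge c$, since $Z$ is an integer and $Z'$ is a centered Gaussian of variance at least $1$.
\end{proof}

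\section{Applying Theorem \ref{thm:main} to the Scaling Limit}\label{sec:limit}

Now let $\mu\in\Gamma_\alpha$. We use two classical facts. By Pitman's theorem \cite[Theorem 8.1.10]{BGT},
\[
1-\hat\mu(k)\sim c_\alpha\P(|J|>1/|k|)\sim2c_\alpha L(1/|k|)|k|^\alpha\qquad\text{as }k\to0 .
\]
By Potter's theorem \cite[Theorem 1.5.6]{BGT}, for each $\eps>0$ there is then a $k_0>0$ such that
\[
\frac{1-\hat\mu(k')}{1-\hat\mu(k)}\le2\max\big\{(k'/k)^{\alpha+\eps},(k'/k)^{\alpha-\eps}\big\}\qquad\text{for }0<k,k'\le k_0 .
\]
Fix $\eps<1-\alpha$, and take $k_0$ so small that also $\hat\mu>0$ on $[-k_0,k_0]$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $G_n(x,t)=\sigma_n^{-1}G(\lfloor xn\rfloor,\lfloor tT_n\rfloor)$. Since $T_n=n^{\alpha+o(1)}$ and $(1,0)\in\Omega$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:SG}
\dist_\Omega(S_n,G_n)=n^{-\rho_0+o(1)},\qquad\rho_0=\frac{1+\alpha}2-\theta>0 .
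\end{equation}
It remains to compare Gaussian fields.

\textbf{Step 1:} Convergence. The covariance computation follows the lines of \cite[Lemma 3.1]{D}. By Lemma \ref{lem:rep} and Plancherel's theorem,
\begin{equation}\label{eq:covG}
\E\,G(x,t)G(x',t')=\frac v{2\pi}\int_{-\pi}^\pi\frac{(e^{ikx}-1)(e^{-ikx'}-1)}{4\sin^2(k/2)}\,\frac{\hat\mu(k)^{|t-t'|}}{1-\hat\mu(k)^2}\,dk .
\end{equation}
The range $|k|>k_0$ contributes $O(1)$, because $\int_{-\pi}^\pi(1-\hat\mu^2)^{-1}dk=2\pi\|g\|_2^2$. In the remaining range substitute $k=u/n$. We have $T_n(1-\hat\mu(u/n))\to c_\alpha|u|^\alpha$. After division by $\sigma_n^2$, Potter's bound dominates the integrand by
\[
C\min(1,u^{-2})\big(|u|^{-\alpha-\eps}+|u|^{-\alpha+\eps}\big).
\]
With the normalization \eqref{eq:norm}, the covariance of $G_n$ therefore converges to \eqref{eq:W}.

Next we bound increments. The ratio $\Var G(x,0)/x=(1-m^2)\sum_a(1-|a|/x)_+\Phi(a)$ is nondecreasing in $x\ge1$. By the convergence just proved, it is $O(T_n)$ for $x\le Cn$. For increments in time, use $(1-\hat\mu^r)/(1-\hat\mu^2)\le r$ on $[-k_0,k_0]$ in \eqref{eq:covG} to get
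\[
\Var\big(G(x,t+r)-G(x,t)\big)\le C(|x|r+1).
\]
Hence, for points $z,z'$ of the grid $n^{-1}\Z\times T_n^{-1}\Z$ in a fixed bounded set,
\begin{equation}\label{eq:incr}
\E|G_n(z)-G_n(z')|^2\le C|z-z'| .
\end{equation}

The bilinear interpolation $\tilde G_n$ of these grid values satisfies \eqref{eq:incr} at all points, and so does its limit $W_\alpha$. These fields are Gaussian. By Kolmogorov's criterion, their H\"older seminorms of any order less than $1/2$ are bounded in $L^2$ on bounded sets, uniformly in $n$. Thus $\tilde G_n\to W_\alpha$ weakly in $C(\Omega)$, with uniformly integrable norms, which implies $\dist_\Omega(\tilde G_n,W_\alpha)\to0$. The H\"older bound also gives $\E\sup_\Omega|G_n-\tilde G_n|\to0$. With \eqref{eq:SG} this proves the first assertion.

\textbf{Step 2:} The rate. Assume \eqref{eq:power}, so that $T_n\asymp n^\alpha$ and $\sigma_n^2\asymp n^{1+\alpha}$. Put $\lambda=\lambda(k)=(1-\hat\mu(1/n))|nk|^\alpha$, which is comparable to $|k|^\alpha$. For $r\ge0$ and $k\in\R\setminus\{0\}$ let
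\[
a_r(k)=\frac{\hat\mu(k)^r\,1_{|k|\le\pi}}{2|\sin(k/2)|},\qquad a_r'(k)=\frac{e^{-r\lambda}}{|k|}\Big(\frac{1-e^{-2\lambda}}{2\lambda}\Big)^{1/2}.
\]
Take an isonormal Gaussian process on the complex valued functions on $\R\times\Z$, with the real inner product $\frac v{2\pi}\operatorname{Re}\sum_s\int F\overline{F'}\,dk$. Evaluate it at
\[
(k,s)\mapsto(e^{ikx}-1)\,a_{t-s}(k)\,1_{s\le t}.
\]
By \eqref{eq:covG} this gives a copy of $G(x,t)$, $(x,t)\in\Z^2$. By \eqref{eq:W} and \eqref{eq:norm}, using $a'$ in place of $a$ gives a copy of $\sigma_nW_\alpha(x/n,t/T_n)$. We extend $W_\alpha$ off the grid by its conditional law.

Let $\varepsilon(k)=|k|^{\alpha/2}+n^{-\alpha/2}$. By \eqref{eq:power}, $-\log\hat\mu(k)=\lambda(1+O(\varepsilon(k)))$ near $0$. After decreasing $k_0$, for $|k|\le k_0$ and large $n$ we get $|a_r-a_r'|\le C|k|^{-1}\varepsilon(k)e^{-r\lambda/2}$, and so
\[
\sum_{r\geq0}|a_r-a_r'|^2\le Ck^{-2}\big(1+|nk|^{-\alpha}\big).
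\]
On $|k|>k_0$, both $\sum_ra_r^2$ and $\sum_r(a_r')^2=1/(2\lambda k^2)$ have bounded integrals. For $|x|\le Cn$ it follows that
\[
\E\big|G(x,t)-\sigma_nW_\alpha(x/n,t/T_n)\big|^2\le C+C\int_\R\min(n^2,k^{-2})\big(1+|nk|^{-\alpha}\big)dk\le Cn .
\]
These differences are Gaussian, and only polynomially many grid points are involved. So the expected maximum of $|G_n-W_\alpha|$ over these points is at most $Cn^{-\alpha/2}\sqrt{\log n}$. The cells of the grid have diameter $O(n^{-\alpha})$, and the H\"older bound for $W_\alpha$ gives
\begin{equation}\label{eq:GW}
\dist_\Omega(G_n,W_\alpha)\le n^{-\alpha/2+o(1)}.
\end{equation}

Since $\rho=\min(\rho_0,\alpha/2)$, the upper bound in the theorem follows from \eqref{eq:SG}, \eqref{eq:GW} and the triangle inequality. So does the lower bound when $\rho_0<\alpha/2$. For the other case let $t_n=1/(2T_n)$. Then $S_n(1,t_n)=S_n(1,0)$, while \eqref{eq:W} gives $\Var(W_\alpha(1,t_n)-W_\alpha(1,0))\ge ct_n$. In every coupling, therefore,
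\[
2\,\E\sup_\Omega|S_n-W_\alpha|\ge\E|W_\alpha(1,t_n)-W_\alpha(1,0)|\ge cn^{-\alpha/2}.\qedhere
\]
\end{proof}

\end{document}
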